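\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\M}{\mathsf M}

\begin{document}

\begin{center}
{\Large Hexagonal Optimality for Logarithmic Polarization\\
of Separated Configurations on the Sphere and in the Plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how small the maximum over $S^2$ of the product of distances to $N$ points can be. We construct configurations for which this maximum is $(3^{1/4}+o(1))(2/\sqrt e)^N$, and we prove that $3^{1/4}=1.316\ldots$ is the best constant among configurations in which all but $o(N)$ points are $3/\sqrt N$-separated. For unrestricted configurations we obtain the lower bound $1.286\ldots$. The sharp bound comes from a crystallization theorem in the plane: the hexagonal lattice maximizes the minimum of the Coulomb potential among all configurations of the same density whose minimal distance is at least $0.79$ times its own. No lattice structure is assumed, and defects and holes of any size are allowed. For periodic configurations with at most three points per period, no separation is needed.
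\end{abstract}

\section{Introduction and setting of the problem}

Let $S^2\subset\mathbb R^3$ be the unit sphere and $\sigma_2$ its normalized area measure. For a configuration $\omega_N=\{{\bf x}_1,\ldots,{\bf x}_N\}\subset S^2$, the geometric mean of $\prod_i|{\bf x}-{\bf x}_i|$ over ${\bf x}\in S^2$ equals $(2/\sqrt e)^N$. We compare the maximum of the product with this mean by putting
$$
W(\omega_N):=\left(\frac{\sqrt e}{2}\right)^N\max_{{\bf x}\in S^2}\prod_{i=1}^N|{\bf x}-{\bf x}_i|.
$$

\begin{problem}\label{P1}
Find the asymptotic behavior of $W_N:=\min_{\omega_N\subset S^2}W(\omega_N)$ as $N\to\infty$.
\end{problem}

This is the min-max polarization problem for the potential function $f(t)=\frac12\log t$ of the squared distance. Equivalently, it is the classical max-min problem for the logarithmic kernel; see \cite[Chapter 14]{BHS}. For completely monotone $f$, Borodachov \cite{Bor} solved the min-max problem at the cardinalities of strongly sharp and antipodal sharp configurations. In his setting the extremum of the potential is attained on the configuration itself, so the problem reduces to energy minimization. In the classical problem the extremum is attained in the holes between the points, and this reduction is lost. Exact solutions are known on the circle \cite{HKS} and for at most $d+2$ points on $S^d$ \cite{Borsimplex}. Results for designs and for the cross-polytope can be found in \cite{BDHSS}.

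Wagner \cite{Wag} proved that the sequence $W_N$ is bounded; see also \cite{Dub} and, for related quantities on Riemann surfaces, \cite{HX}. The asymptotic constant should be governed by a planar problem. Let $X\subset\CC$ be a periodic configuration of density $1/\pi$, and let $U_X$ be the periodic solution with mean zero of
\begin{equation}\label{pde}
\Delta U=2-2\pi\sum_{\lambda\in X}\delta_\lambda .
\end{equation}
Thus $U_X$ is the Coulomb potential of unit charges in a neutralizing background.

\begin{problem}\label{P2}
Find the periodic configurations $X$ of density $1/\pi$ that maximize $\min_{\CC}U_X$.
\end{problem}

The hexagonal lattice is the expected answer in planar polarization problems; for Riesz kernels with $s>2$ this is conjectured in \cite{BHRS}. B\'etermin, Faulhuber, and Steinerberger \cite{BFS} proved its optimality among lattices for Gaussian kernels, and Faulhuber \cite{Fau} compared it with the honeycomb. For the Coulomb \emph{energy}, computer-assisted proofs of its optimality among all configurations were announced in 2026 in \cite{OAI,MS}. A lower bound for the energy does not bound $\min U_X$ from above, and we do not use these results.

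We solve Problems \ref{P1} and \ref{P2} under an explicit separation condition. As far as we know, these are the first sharp bounds for either problem in a class of configurations with no prescribed structure.

\section{Main results}

Throughout the paper, $\delta:=\frac14\log3=0.27465\ldots$ and $D_R:=\{z\in\CC:|z|<R\}$. The hexagonal lattice of density $1/\pi$ has minimal distance $1.904\ldots$, which corresponds to $3.809\ldots/\sqrt N$ on $S^2$.

\begin{definition}
A set $X\subset\CC$ is \emph{separated} if the distances between its points are at least $3/2$. A sequence $\{\omega_N\}$ on $S^2$ is \emph{essentially separated} if only $o(N)$ points of $\omega_N$ lie closer than $3/\sqrt N$ to another point of $\omega_N$.
\end{definition}

At density $1/\pi$ the square lattice, the kagome lattice and the honeycomb are all separated.

\begin{theorem}\label{plane}
There is an absolute constant $C$ such that, for every separated $X\subset\CC$ and every non-negative solution $V$ of \eqref{pde} on $\CC$,
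\begin{equation}\label{mainineq}
\frac1{\pi R^2}\int_{D_R}V\ \ge\ \delta-\frac C{\sqrt R},\qquad R\ge1 .
\end{equation}
If $X$ is separated and periodic of density $1/\pi$, then $\min U_X\le-\delta$, with equality if and only if $X$ is a translate of a hexagonal lattice.
\end{theorem}

\begin{corollary}\label{three}
The second assertion of Theorem \ref{plane} holds without the separation assumption if $X$ is a union of at most three translates of a lattice.
\end{corollary}

On the sphere we obtain the following.

\begin{theorem}\label{sphere}
{\rm(i)} Every essentially separated sequence satisfies $\liminf W(\omega_N)\ge3^{1/4}$.

{\rm(ii)} There is an essentially separated sequence with $\lim W(\omega_N)=3^{1/4}$.

{\rm(iii)} With no restriction on the configurations,
$$
1.2864\ldots=\exp\frac{5\pi}{36\sqrt3}\le\liminf_{N\to\infty}W_N\le\limsup_{N\to\infty}W_N\le3^{1/4}=1.3160\ldots.
$$
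\end{theorem}

\begin{remark}
We expect that $W_N\to3^{1/4}$. We have neither removed the separation condition nor shown that optimal configurations satisfy it, so the unrestricted Problems \ref{P1} and \ref{P2} remain open.
\end{remark}

To prove Theorem \ref{plane}, we integrate $V$ against a Monge--Amp\`ere measure that sits in the holes of $X$. This produces a long-range term, which is linear in the second derivatives of $V$. The classical identity $\int|\partial w|^2=\int|\db w|^2$ replaces that term by a sum over Voronoi cells. We then cut the cells into sectors and bound each contribution by an affine function of the area and the angle. This last step goes back to L.~Fejes T\'oth \cite{FT}. For the Coulomb energy it is combined in \cite{MS}, following \cite{OAI}, with a transplantation of the lattice potential to right triangles. Our transplantation of a vector field is similar in spirit.

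The decimals below come from explicit series and elementary integrals. The numerical inequalities left to the reader involve explicit functions of one variable.

\section{Auxiliary results}

We identify vectors with complex numbers and write $\partial,\db$ for the Wirtinger derivatives. The letter $C$ denotes absolute constants. Put
$$
G(v):=v+\frac1v-2,\qquad H(v):=vG'(v)-2G(v)=\frac{(v-1)(3-v)}v .
$$

\subsection{Reduction to cells}

Let $X$ be separated. For $\lambda\in X$, let $K_\lambda$ be the intersection of the Voronoi cell of $\lambda$ with the disk $|z-\lambda|^2\le8/5$. Let $\Omega$ be the complement of the union of these cells. Inside $K_\lambda$ we always take $\lambda$ as the origin. For a vector field $\xi$ on a cell, define
$$
\Psi[\xi]:=\tfrac32|z|^2-\tfrac12+\tfrac14|z|^4+\tfrac12\re(\bar z^2\db\xi)-\tfrac14\bigl|2|z|^2-1+\partial\xi\bigr|^2 .
$$
This expression is invariant under rotations and reflections. For large $R$, fix a smooth, radially non-increasing $\chi$ that equals $1$ on $D_{R-2\sqrt R}$, vanishes outside $D_{R-\sqrt R}$, and satisfies $|\nabla^j\chi|\le CR^{-j/2}$ for $j=1,2$.

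\begin{lemma}\label{basic}
Let $V\ge0$ solve \eqref{pde}, with $X$ separated and $\int_{D_R}V\le\pi R^2$. Let $\xi_\lambda$ be vector fields whose norms in $L^\infty(K_\lambda)$ and $W^{1,2}(K_\lambda)$ are at most $C$. Suppose that the field
\begin{equation}\label{eta}
\eta:=zG(|z|^2)+\xi_\lambda\ \text{ on }K_\lambda,\qquad \eta:=0\ \text{ on }\Omega
\end{equation}
is continuous on $\CC\setminus X$. Then
\begin{equation}\label{basicineq}
\int\chi^2V\ \ge\ \sum_{\lambda\in X}\chi^2(\lambda)\int_{K_\lambda}\Psi[\xi_\lambda]+\frac{27}{20}\int_\Omega\chi^2-O(R^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
Put $p:=2\partial V$. Then $\db p=1$ off $X$, and in each cell $p=\bar z-1/z+q(z)$ with $q$ holomorphic.

We first bound $p$. Let $\widetilde V\ge0$ be a radial mollification of $V$ at scale $1/2$. Then $|\Delta\widetilde V|\le C$. Also, $V-\widetilde V$ is a constant plus translates of one fixed non-negative function with a logarithmic pole and support in $\overline{D}_{1/2}$. The Poisson--Green formula on a disk of radius $r$ gives $|\nabla\widetilde V|\le C(\widetilde V/r+r)$ at the center. Optimizing in $r$, we get $|\nabla\widetilde V|^2\le C(1+V)$. So $p$, with its poles removed, is $O(\sqrt{1+V})$.

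Let $f:=\frac12\min\{\dist(\cdot,X)^2,8/5\}$ and $\zeta:=\nabla f$. The function $|z|^2/2-f$ is a maximum of convex functions, so its Monge--Amp\`ere measure $\mu$ is non-negative. The standard identity
$$
2\det D^2f=2(f_xf_y)_{xy}-(f_y^2)_{xx}-(f_x^2)_{yy},
$$
applied to mollifications of $f$, gives for test functions $U$
$$
\int U\,d\mu=\int U-\int\left(f+\tfrac14|\zeta|^2\right)\Delta U+\int\re(\zeta^2\partial^2U).
$$
Near $X$ the measure $\mu$ vanishes, and $f$ and $|\zeta|^2$ vanish to second order on $X$. We may therefore take $U=\chi^2V\ge0$, which yields
\begin{equation}\label{MA}
\int\chi^2V\ge\int\chi^2\left(2f+\tfrac12|\zeta|^2-\tfrac12\re(\zeta^2\partial p)\right)-O(R^{3/2}).
\end{equation}
The bracket equals $8/5$ on $\Omega$ and $\frac32|z|^2-\frac12-\frac12\re(z^2q')$ in a cell.

The poles cancel in $w:=p+\bar\eta$. Hence $w\in W^{1,2}_{\rm loc}(\CC)$ and $|w|^2\le C(1+V)$. In a cell,
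$$
\partial w=\bar z^2+q'+\overline{\db\xi},\qquad \db w=2|z|^2-1+\overline{\partial\xi},
$$
and consequently
\begin{equation}\label{square}
-\tfrac12\re(z^2q')=\tfrac14|z|^4+\tfrac12\re(\bar z^2\db\xi)-\tfrac14|\partial w|^2+\tfrac14\bigl|q'+\overline{\db\xi}\bigr|^2 .
\end{equation}
We drop the last term, and on $\Omega$ we use $\frac85\ge\frac85-\frac14|\partial w|^2$. Now $\|\partial(\chi w)\|_2=\|\db(\chi w)\|_2$, while $\|w\nabla\chi\|_2=O(\sqrt R)$ and $\|\chi\db w\|_2=O(R)$. So $|\partial w|^2$ may be replaced by $|\db w|^2$ with error $O(R^{3/2})$. On $\Omega$ we have $\db w=1$. Replacing $\chi^2$ by $\chi^2(\lambda)$ on $K_\lambda$ costs another $O(R^{3/2})$.
\end{proof}

A \emph{sector} $T$ is the union of the segments joining the origin to a \emph{base}. The base is either a segment of a line $\{d+is:s\in\mathbb R\}$ with $d>0$, or an arc of the circle $|z|^2=8/5$. For $z\in T$, let $\theta=\arg z$, let $v=v(\theta)$ be the squared distance from the origin to the base in the direction of $z$, and let $\tau=|z|/\sqrt v$. We write $\av{\cdot}$ for the mean over the base and $\M$ for the mean over $T$. Thus $\M=\int_0^1\av{\cdot}\,2\tau\,d\tau$. Note that $\int_T1/v$ is half the opening angle of $T$.

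\begin{lemma}\label{identity}
Let $\xi$ be continuous on a sector $T$ and smooth inside it, with a gradient that grows at most logarithmically at the base. Suppose that $\xi/z$ is real on the two radial sides. Suppose also that $zG(v)+\xi=i\alpha(s)$ on the base, where $\alpha$ is real, absolutely continuous and zero at both ends ($\alpha\equiv0$ for an arc). Then
$$
\M\Psi[\xi]=\av{\frac{3v}4-\frac12-\frac14\Bigl(1-\frac1v\Bigr)^2+\frac{\alpha'(s)}{2v}}-\frac14\M|\db\xi|^2 .
$$
\end{lemma}

\begin{proof}
Since $|\partial\xi|^2=|\db\xi|^2+\det D\xi$, we have
\begin{align*}
\Psi={}&-\tfrac34|z|^4+\tfrac52|z|^2-\tfrac34+\tfrac12\re\bigl[\db(\bar z^2\xi)-\partial((2|z|^2-1)\xi)\bigr]\\
&-\tfrac14\det D\xi-\tfrac14|\db\xi|^2 .
\end{align*}
The polynomial part has mean $\av{-v^2/4+5v/4-3/4}$. We apply Green's formula to the next two terms. The radial sides contribute nothing, and the base contributes
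$$
\av{\alpha s+\tfrac12(v-1)G}\qquad\text{and}\qquad-\av{\tfrac14G^2+\alpha s(1-v^{-2})},
$$
respectively. It remains to use $G-(v-1)=-(1-1/v)$ and $\av{\alpha s/v^2}=\av{\alpha'/(2v)}$.
\end{proof}

\subsection{The hexagonal field}

Let $d_0^2=\pi/(2\sqrt3)=0.90690\ldots$, $\ell_0=d_0/\sqrt3$ and $R_0=2\ell_0$. Let $X_0$ be the lattice generated by $2d_0$ and $2d_0e^{i\pi/3}$. Its Voronoi cell consists of twelve copies of the triangle
$$
T_0=\{\tau(d_0+is_0):\ s_0=\ell_0\sigma,\ \ 0\le\tau,\sigma\le1\}.
$$
We put $v_0=d_0^2+s_0^2$. The point $z_0=d_0+i\ell_0$ is a deep hole of $X_0$.

The function $U=U_{X_0}$ satisfies $U(z)+U(z+z_0)+U(z-z_0)=U(i\sqrt3z)$, because both sides have the same Laplacian and mean zero. Letting $z\to0$ gives $U(z_0)=-\delta$. By Baernstein's theorem \cite{Bae}, the heat kernel of $\CC/X_0$ is smallest at the deep holes at every time. Integrating in time shows the same for $U$. Hence $V_0:=U+\delta$ is non-negative, has mean $\delta$, and vanishes at the Voronoi vertices.

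Let $\sigma_W$ and $\wp$ be the Weierstrass functions of $X_0$. Then $V_0=|z|^2/2-\log|\sigma_W|+{\rm const}$, and the zeros of $\wp$ are the deep holes. We have $2\partial V_0=\bar z-1/z+q_0$, where $q_0(0)=0$ and
$$
Q:=q_0'=\wp-z^{-2}.
$$
In the Voronoi cell put
$$
\Lambda:=\log(\sigma_W^2\wp),\qquad h(z):=\int_0^z\Lambda-c_0z,\qquad \xi_0:=h+z-\overline{q_0},
$$
where $\Lambda(0)=0$ and the real number $c_0$ is chosen so that $h(d_0)=-d_0^3$.

\begin{lemma}\label{hex}
The field $\xi_0$ satisfies the assumptions of Lemma \ref{identity} on $T_0$, and $\M\Psi[\xi_0]=\delta$. Its boundary function $\alpha_0$ satisfies
\begin{equation}\label{kn}
\frac12+n+\frac{\alpha_0'}2=k+\frac1{2v_0},\quad\text{where}\quad n:=-\frac{\re(zQ)}{2d_0},\quad k:=\frac{d_0^2+3s_0^2+\re h'}2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $zG(|z|^2)+\xi_0=z^2\bar z+h-\nabla V_0$. The sides of $T_0$ lie on mirror lines of $X_0$, so $\nabla V_0$ is tangent to them. On the radial sides $\Lambda$ is real, and hence so is $h/z$.

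On the base, $\wp\ge0$, and tangency of $\nabla V_0$ means that $\re(\sigma_W'/\sigma_W)=d_0$. Thus $\im\Lambda=2d_0s_0$ there. Integration along the base gives $\re h=-d_0v_0$. So $z^2\bar z+h$ is also tangent to all three sides. A field tangent to two sides vanishes at their common vertex, so $\alpha_0$ vanishes at both ends.

Differentiation gives $\alpha_0'=d_0^2+3s_0^2+\re h'-1+\wp$, and on the base $n=(1/v_0-\wp)/2$. This proves \eqref{kn}.

Finally, apply the proof of Lemma \ref{basic} to $V_0$ and $\xi_0$. Here $\Omega$ is empty, and $\mu$ is carried by the Voronoi vertices, where $V_0=0$. Also $q_0'+\overline{\db\xi_0}=0$. So nothing is lost in \eqref{MA} or \eqref{square}, and letting $R\to\infty$ gives $\M\Psi[\xi_0]=\delta$.
\end{proof}

On the hypotenuse of $T_0$, define the real function $\beta$ by
$$
\xi_0=z\left(\beta(\tau)-G(R_0^2)\tau^4\right).
$$
Then $\beta(1)=0$. We also put
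\begin{gather*}
M_1:=\partial_x\im\xi_0=\im(Q+\Lambda),\qquad M_2:=\partial_y\re\xi_0=\im(Q-\Lambda),\\
m_j:=\M(M_j^2),\qquad I:=\M\bigl((\tau\beta')^2\bigr),\qquad J:=-\M(\tau^5\beta').
\end{gather*}

\begin{lemma}\label{numbers}
The following estimates hold on $T_0$.

{\rm(a)} $\bigl|k-0.15-0.47\sigma^2-\frac12\log(1-\sigma^2)\bigr|\le0.003$, $\ \av n=0$, and $|\av{s_0^2n}-0.0189|\le10^{-4}$.

{\rm(b)} $m_1\le0.174$, $\ m_2\le0.012$, and $|m_1-m_2-0.1628|\le0.002$.

{\rm(c)} $0\le M_1\le1.4\im z^4$.

{\rm(d)} $I\le0.284$ and $0.139\le J\le0.14$.
\end{lemma}

\begin{proof}
The invariants of $X_0$ are $g_2=0$ and $g_3=(\Gamma(1/3)^3/(4\pi d_0))^6=17.1946\ldots$. Hence
$$
Q=0.61409z^4+0.02901z^{10}+0.00094z^{16}+\cdots .
$$
Let $Z=z^6/R_0^6$, so that $|Z|\le1$ on $T_0$. The function $\sigma_W^2\wp=1+g_3z^6/30+\cdots$ is an entire function of $Z$ of order $1/3$. Its zeros are $-1$, $-64$, and points of modulus at least $343$. Its Hadamard product gives
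$$
\Lambda=\log(1+Z)+0.0134Z+\rho(Z),\qquad|\rho(Z)|\le2\cdot10^{-4}|Z| .
$$

(a) Integrating $\Lambda$ over $[0,d_0]$ gives $c_0=0.9622$ to four decimals. On the base,
$$
|1+Z|=\tfrac1{64}(1-\sigma^2)\sqrt{(49-2\sigma^2+\sigma^4)(169+22\sigma^2+\sigma^4)},
$$
and $\re Z=(27-135\sigma^2+45\sigma^4-\sigma^6)/64$. Substitution gives the estimate for $k$. Since $z^2Q$ is real on the radial sides, Cauchy's theorem gives $\av n=0$. The first two terms of $Q$ contribute $0.0194$ and $-0.0005$ to $\av{s_0^2n}$, and the others are within the stated error.

(b) For $m=6j$, $j\ge1$, integration by parts along the base gives
\begin{gather*}
\re\M(-Z)^j=\frac2{(m+1)(m+2)},\qquad \re\M\bigl(|z|^2(-Z)^j\bigr)=\frac{2R_0^2(m+5)}{(m+2)(m+3)(m+4)},\\
\M\bigl(\im z^4\,\im(-Z)^j\bigr)=-\frac{3R_0^4}{(m+1)(m+6)}\left(1-\frac{24}{(m+2)(m+3)(m+4)}\right).
\end{gather*}
The higher powers in $Q$ are handled in the same way. Summing the series, with the contribution of the leading term of $Q$ written first, we find
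$$
\M(\im Q)^2\approx0.0587-0.0022=0.0565,\qquad\M(\im Q\,\im\Lambda)\approx0.0415-0.0008=0.0407 .
$$
We also find $\re\M\Lambda\approx-0.04548$, $\re\M(|z|^2\Lambda)\approx-0.04795$ and $\re\M(\Lambda^2)\approx0.0259$.

The field $z^2\bar z+h$ is tangent to $\partial T_0$, so its divergence and its Jacobian have mean zero. In other words,
$$
c_0=\M(2|z|^2+\re\Lambda),\qquad \M\bigl|2|z|^2+\Lambda-c_0\bigr|^2=\M|z|^4 .
$$
This gives $\M|\Lambda|^2\approx0.0941$, and so $\M(\im\Lambda)^2\approx(0.0941-0.0259)/2=0.0341$. The values $0.0565$, $0.0407$ and $0.0341$ are correct to within $5\cdot10^{-4}$, and (b) follows.

(c) The function $M_1$ is bounded and harmonic, and it vanishes on the real axis. On the hypotenuse, $M_1/\im z^4=Q/z^4\in[0.56,0.62]$. On the base,
$$
\frac{M_1}{\im z^4}=\frac{1+v_0^{-2}}{2(d_0^2-s_0^2)}\in[0,1.4].
$$
The maximum principle finishes the argument.

(d) The same series give
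$$
\tau\beta'=P-S,\quad P=0.8631\tau^4-0.0115\tau^6-0.0682\tau^{10}+0.004\tau^{16}+\cdots,\quad S=\sum_{j\ge1}\frac{6\tau^{6j}}{6j+1}.
$$
Using $\M\tau^m=2/(m+2)$, we get $\M(S^2)\approx0.6327$, $\M(PS)\approx0.2427$ and $\M(P^2)\approx0.1322$. Hence $I\approx0.2795$. Likewise $J\approx0.30197-0.16254\approx0.1394$.
\end{proof}

We record, to four decimals, the elementary integrals
\begin{equation}\label{ints}
\begin{aligned}
\av{\sigma^{2j}v_0^{-2}}&=1.0073,\ 0.2861,\ 0.1603,\ 0.1103&&(j=0,1,2,3),\\
\av{\sigma^{2j}v_0^{-2}\log(1-\sigma^2)}&=-0.4993,\ -0.3284,\ -0.2513&&(j=0,1,2).
\end{aligned}
\end{equation}
Define $b$ and $c$ by the two linear equations
\begin{equation}\label{bc}
\frac c2=\av{d_0^2\Bigl(\frac34+n-\frac{b+k}{v_0^2}\Bigr)}+\frac{m_1-m_2}{16}
=\av{s_0^2\Bigl(\frac34+n-\frac{b+k}{v_0^2}\Bigr)}-\frac{m_1-m_2}{16},
\end{equation}
and put $a:=\delta+b+c$. With the central values from Lemma \ref{numbers}, the equations read $c/2=0.6578-0.9135b=0.0982-0.0865b$. Their solution is $b\approx0.6766$, $c\approx0.0793$. The errors allowed in the lemma change $b$ by less than $0.004$ and $c$ by less than $0.0012$. Therefore
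\begin{equation}\label{bcrange}
0.672<b<0.681,\qquad0.078<c<0.081,\qquad a<1.04 .
\end{equation}

\subsection{The inequality for right triangles}

Let $T$ be the triangle with vertices $0$, $d$, $d+i\ell$, and let $L=\operatorname{diag}(d/d_0,\ell/\ell_0)$. The map $L$ takes $T_0$ onto $T$, and we use it to carry the coordinates $\tau,\sigma$ to $T$. Then $v=d^2+\ell^2\sigma^2$. Define a field on $T$ by
\begin{equation}\label{transplant}
\xi(Lz):=L\bigl(\xi_0(z)-z\,g(\sigma)\tau^4\bigr),\qquad g:=G(v)-G(v_0).
\end{equation}
It satisfies the assumptions of Lemma \ref{identity}, with $\alpha(\ell\sigma)=(\ell/\ell_0)\,\alpha_0(\ell_0\sigma)$.

\begin{lemma}\label{triangle}
Suppose that $d\ge3/4$, $\ell\ge d/(10\sqrt3)$ and $d^2+\ell^2\le8/5$. Then
$$
\int_T\Bigl(\Psi[\xi]-a+\frac bv\Bigr)+\frac{\pi c}{12}\ge0,
$$
with equality only for $T=T_0$.
\end{lemma}

\begin{proof}
Put
$$
x=\frac{d^2}{d_0^2}=1+\hat x,\quad y=\frac{\ell^2}{\ell_0^2}=1+\hat y,\quad A=\sqrt{xy},\quad t=\sqrt{y/x},\quad u=t-\frac1t .
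$$
Then $0.62\le x\le1.765$, $y\le3.44$, $t\ge0.1$, $\tan\theta=t\sigma/\sqrt3$ and $|T|=\pi A/12$. Let $F$ be the left-hand side of the inequality divided by $|T|$.

\medskip
\emph{Step 1: a formula for $F$.} Let $D:=4g-\sigma g'$. For $\xi=\xi_1+i\xi_2$ we have
$$
4|\db\xi|^2=(\partial_x\xi_1-\partial_y\xi_2)^2+(\partial_x\xi_2+\partial_y\xi_1)^2 .
$$
Conjugation by $L$ multiplies the last two derivatives by $t$ and $1/t$, respectively. Therefore
$$
\tfrac14\M|\db\xi|^2=\tfrac14\M|Q|^2+\frac{(t^2-1)m_1+(t^{-2}-1)m_2}{16}-\av{ng}+E+C_1+C_2,
$$
where
\begin{gather*}
C_1=-\frac{t^2-1}{8\sqrt3}\M(M_1\tau^4\sigma D),\qquad C_2=\frac{\sqrt3(1-t^{-2})}8\M(M_2\tau^4g'),\\
E=\frac1{80}\av{\sec^2\theta\Bigl(D^2+\frac{3g'^2}{t^2}\Bigr)}=\frac1{80}\av{16g^2+(g_\theta-4g\tan\theta)^2}.
\end{gather*}
The term $-\av{ng}$ is $\frac12\re\M\bigl(Q\,\db(zg\tau^4)\bigr)$, evaluated on $T_0$ by Green's formula. By Lemma \ref{identity} and \eqref{kn}, $F=F_0-E-C_1-C_2$ with
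$$
F_0=\av{\Bigl(\frac34+n\Bigr)v+\Bigl(b+k+\frac1{2v_0}\Bigr)\frac1v-\frac1{4v^2}}-\frac{m_1t^2+m_2t^{-2}}{16}+\frac cA+{\rm const}.
$$
At $x=y=1$, the function $F_0$ vanishes by Lemma \ref{hex}, and its gradient vanishes by \eqref{bc}. Since $v=d_0^2x+s_0^2y$ is linear in $(x,y)$, subtracting the tangent plane from each term gives
\begin{equation}\label{F0}
F_0=\av{\Bigl(b+k-\frac1{4v}\Bigr)Y}+c\,\mathcal B+\frac{m_1}{16}(t^2-1)\hat x-\frac{m_2}{16}(1-t^{-2})\hat y .
\end{equation}
Here $Y=(v-v_0)^2/(vv_0^2)$ and
$$
\mathcal B=\frac{(1-A)^2}A+\frac{x(1-t)^2}2=B_0(x)+B_0(y)+(x^{-1/2}-1)(y^{-1/2}-1),
$$
where $B_0(r^2)=(r^2-1)^2(r+2)/(2r(r+1)^2)$.

\medskip
\emph{Step 2: the error terms.} A computation gives
$$
g_\theta-4g\tan\theta=2\tan\theta\,\bigl(H(v)-H(v_0)\bigr)+\tfrac2{\sqrt3}\,u\,\sigma d_0^2G'(v_0).
$$
Since $\av{\sigma^2G'(v_0)^2}<0.0125$, it follows that $\sqrt E\le\sqrt{E_1}+0.0131|u|$, where
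$$
E_1=\av{e_1Y},\qquad e_1=\frac{(1-vv_0)^2}{5v}+\tan^2\theta\,\frac{(3-vv_0)^2}{20v}.
$$
By the Cauchy--Schwarz inequality and the first formula for $E$,
$$
|C_2|\le\tfrac12|u|\sqrt{m_2E},\qquad|C_1|+|C_2|\le\tfrac12|u|\sqrt{\Bigl(m_2+\frac{m_1t^2}{3+t^2}\Bigr)E}.
$$
For $\nu\ge0$ and $\varepsilon>0$ we have
$$
E+\tfrac12|u|\nu\sqrt E\le(1+\varepsilon)E_1+\Bigl[\bigl(1+\tfrac1\varepsilon\bigr)\bigl(0.0131+\tfrac\nu4\bigr)^2-\tfrac{\nu^2}{16}\Bigr]u^2 .
$$
Taking $\varepsilon=1/2$ or $\varepsilon=3/2$, we obtain
\begin{equation}\label{errors}
\begin{aligned}
E+|C_2|&\le\tfrac32E_1+0.0042u^2&&(t\ge1),\\
E+|C_1|+|C_2|&\le\tfrac32E_1+(0.0042+0.008t)u^2&&(t\le1),\\
E+|C_1|+|C_2|&\le\tfrac52E_1+(0.002+0.0032t)u^2&&(t\le1).
\end{aligned}
\end{equation}

For $t\ge1$ we estimate $C_1$ using the sign of $M_1$. By Lemma \ref{numbers}(c),
$$
C_1\le0.0128\,(t^2-1)\av{\sigma^2(3-\sigma^2)D_-},
$$
where $D_-$ is the negative part of $D$. With $s=\ell\sigma$ we have $D=4g-2s^2G'(v)+2s_0^2G'(v_0)$. Moreover,
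$$
g=G'(v_0)(v-v_0)+Y,\qquad G'(v)\le G'(v_0)+\frac{2(v-v_0)}{v_0^3}-\frac{2Y}{v_0}.
$$
We insert these relations and complete the square in $v-v_0$ in the second-order terms. Since $t\ge1$ implies $d^2\le1.2<R_0^2$, we have $v/(v_0+s^2)\le R_0^2/v_0$. The result is
$$
D\ge4d_0^2D_1\hat x-D_2\hat y-D_3\hat y^2,
$$
where
$$
D_1=G'(v_0)-\frac{s_0^2}{v_0^3},\qquad D_2=s_0^2\Bigl(\frac{4s_0^2}{v_0^3}-2G'(v_0)\Bigr),\qquad D_3=\frac{R_0^2s_0^4}{v_0^4}.
$$
We have $0\le D_2\le0.047$. Against the weight $\sigma^2(3-\sigma^2)$, the positive and negative parts of $D_1$ each have integral below $0.035$, and $D_3$ has integral below $0.022$. Hence
\begin{equation}\label{C1}
C_1\le(t^2-1)\bigl(0.0017|\hat x|+0.0005\hat y_++0.0003\hat y^2\bigr)\qquad(t\ge1).
\end{equation}

\medskip
\emph{Step 3: absorbing $E_1$.} We claim that
\begin{equation}\label{absorb}
\frac1{4v}+\frac32e_1\le0.573-0.07\sigma^2,
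\end{equation}
and that $\frac32$ may be replaced by $\frac52$ when $t\le1\le x$.

For the first claim, use $\tan^2\theta\le\frac{16}9v-1$. The resulting bound is convex in $v_0$. On $\frac9{16}\le v\le\frac85$ it is at most $0.573$ for $v_0=d_0^2$, and at most $0.5$ for $v_0=R_0^2$. For the second claim, use $\tan^2\theta\le\sigma^2/3$. The resulting bound is convex in $v\in[d_0^2,\frac85]$, and it is below $0.47$ at both endpoints.

By \eqref{absorb}, \eqref{bcrange} and Lemma \ref{numbers}(a), the first term of \eqref{F0} exceeds the relevant multiple of $E_1$ by at least
$$
\mathcal W:=\av{BY},\qquad B(\sigma):=0.245+0.54\sigma^2+\tfrac12\log(1-\sigma^2).
$$
The function $B$ changes sign once, from plus to minus, at a point $\sigma_*$ with $0.71<\sigma_*^2<0.72$. Let $v_*=d^2+\ell^2\sigma_*^2$. Then $B/v\ge B/v_*$, and \eqref{ints} gives
\begin{equation}\label{W}
v_*\mathcal W\ge\begin{cases}0.124\hat x^2-0.0025\hat y^2,&\hat x\hat y\le0,\\ 0.12\hat x^2-0.0035\hat y^2,&\hat x\hat y\ge0.\end{cases}
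\end{equation}

\medskip
\emph{Step 4: the case $t\ge1$.} Combining \eqref{F0}--\eqref{absorb}, we get
\begin{align*}
F\ge{}&0.078\,\mathcal B+\mathcal W-0.0042u^2-0.00075(1-t^{-2})\hat y_+\\
&-(t^2-1)\bigl(0.0109\hat x_-+0.0017|\hat x|+0.0005\hat y_++0.0003\hat y^2\bigr).
\end{align*}

If $x\le y\le1$, then $|\hat y|\le|\hat x|$, $t^2-1\le1.62|\hat x|$ and $u^2\le1.62\hat x^2$. The subtracted terms total at most $0.028\hat x^2$, while $\mathcal W\ge0.072\hat x^2$.

If $1\le x\le y$, then $y\le2.3$, and $\hat x$, $t^2-1$ and $u$ all lie in $[0,\hat y]$. The subtracted terms and $-\mathcal W$ total at most $0.011\hat y^2$, while $0.078\,\mathcal B\ge0.078B_0(y)\ge0.014\hat y^2$.

It remains to treat $x\le1\le y$. Put $r=\sqrt y$ and $\kappa=1-x\in[0,0.38]$. We use
\begin{gather*}
\mathcal B\ge B_0(y)-\frac{\kappa\hat y}{2r(r+1)}+\frac{3\kappa^2}{8r},\qquad t^2-1=\hat y+\frac{y\kappa}x,\qquad u^2=\frac{(\hat y+\kappa)^2}{xy},\\
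\frac1x=1+\frac\kappa x\le1.613,\qquad0.5625+0.214y\le v_*\le1.406 .
\end{gather*}
These give $F\ge P_1\hat y^2-P_2\kappa\hat y+P_3\kappa^2$, where
\begin{align*}
P_1&=\frac{0.039(r+2)}{r(r+1)^2}-0.0002-0.0003y-\frac{0.00495}y-\frac{0.0025}{0.5625+0.214y},\\
P_2&=\frac{0.039}{r(r+1)}+0.0194+\frac{0.00755}y+1.62y(0.0002+0.0003y),\\
P_3&=\frac{0.029}r+0.088-0.0204y-\frac{0.0068}y .
\end{align*}
These functions of $y$ satisfy the following bounds.
$$
\begin{array}{c|ccc}
y&P_1\ge&P_2\le&P_3\ge\\ \hline
{[1,2]}&0.0103&0.048&0.064\\
{[2,2.5]}&0.008&0.038&0.052\\
{[2.5,3.44]}&0.012/\hat y&0.036&0.031
\end{array}
$$
In the first two rows the quadratic form is positive definite. In the third row, $0.012\hat y-0.036\kappa\hat y+0.031\kappa^2$ decreases in $\kappa\in[0,0.38]$, and it is positive at $\kappa=0.38$ because $\hat y\le2.44$.

\medskip
\emph{Step 5: the case $0.1\le t\le1$.} Suppose first that $x\le1$. Then $A\le t$, so $1-t\le1-A$ and $|\hat y|\le(1+t)(1-A)$. Also $v_*\ge d_0^2A/t$, and the $m_1$-term in \eqref{F0} is non-negative. The second line of \eqref{errors}, together with \eqref{W}, gives
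$$
F\ge\frac{(1-A)^2}A\Bigl[0.078-(1+t)^2\Bigl(0.0039t+0.008+\frac{0.00495}t\Bigr)\Bigr].
$$
The bracket is concave in $t$ and positive at $t=0.1$ and $t=1$.

Now suppose that $x\ge1$, and put $\kappa=1-t$, so that $1-A=\kappa-t\hat x$. Since $t^2-1\le\hat y\le\hat x$, inequality \eqref{W} gives $\mathcal W\ge0.072\hat x^2-0.0028(1+t)^2\kappa^2$. By the third line of \eqref{errors},
$$
F\ge\Bigl[0.078\frac{(1-A)^2}A+0.072\hat x^2-0.0218\kappa\hat x\Bigr]+(0.039-\Theta)\kappa^2,
$$
where
$$
\Theta=(1+t)^2\Bigl(\frac{0.00275+0.0032t}{t^2}+0.0028\Bigr).
$$
We use $(1-A)^2/A\ge(\kappa-t\hat x)_+^2$ and minimize the square bracket over $\hat x\ge0$. For $0.5\le t\le1$ it is at least $0.025\kappa^2$, while $\Theta\le0.046$. For $0.3\le t\le0.5$ it is at least $0.05\kappa^2$, while $\Theta\le0.075$. For $0.1\le t\le0.3$ we use $A\le1.765t$ instead, and obtain
$$
F\ge0.078\frac{(1-1.765t)^2}{1.765t}-(\Theta-0.037)(1-t)^2>0 .
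$$
In every case, $F>0$ unless $x=y=1$.
\end{proof}

\subsection{The remaining sectors}

Write a straight side of $K_\lambda$ as $\{d+is:s_1\le s\le s_2\}$, with coordinates chosen so that $s_2\ge|s_1|$. Call the side \emph{regular} if $s_1\le-d/(10\sqrt3)$. The sector over a regular side splits into two right triangles to which Lemma \ref{triangle} applies. On the sector over any other side, or over an arc, we use the field
\begin{equation}\label{radial}
\xi:=z\bigl(\beta(\tau)-G(v)\tau^4\bigr).
\end{equation}

\begin{lemma}\label{rest}
Let $X$ be separated and let $\xi$ be given by \eqref{radial}. Then $\int_T(\Psi[\xi]-a+b/v)$ is positive if the base of $T$ is an arc. It exceeds $-\pi c/6$ if the base is a side that is not regular.
\end{lemma}

\begin{proof}
Lemma \ref{identity} applies with $\alpha=0$. In polar coordinates,
$$
\tfrac14\M|\db\xi|^2=\tfrac1{16}\av{I+8JG+\tfrac{16}5G^2+\tan^2\theta\,\bigl(I-4JH+\tfrac45H^2\bigr)},
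$$
where the term with $\tan^2\theta$ is absent for an arc. For an arc, $v=8/5$ and this quantity is below $0.044$. Then \eqref{bcrange} gives $\M(\Psi-a+b/v)>0.009$.

Now consider a side that is not regular. We first show that $d^2\ge1.06$. Let $\tan\varphi=-s_1/d$, so that $\sin\varphi<0.0577$. If the endpoint $d+is_1$ lies on the circle $|z|^2=8/5$, then $s_1=-s_2<0$ and $d^2=\frac85\cos^2\varphi>1.06$. Otherwise this endpoint is a Voronoi vertex. The circle centered at it through the points $0$ and $2d$ of $X$ then contains a third point of $X$ in the half-plane $\im z<0$. This circle has radius $d/\cos\varphi$, and its arc in that half-plane has angle $\pi+2\varphi$. So two points of $X$ subtend an angle of at most $\pi/2+\varphi$, and
$$
\frac94\le\frac{2d^2(1+\sin\varphi)}{\cos^2\varphi}=\frac{2d^2}{1-\sin\varphi}.
$$
Again $d^2\ge1.06$.

It follows that $1\le v\le8/5$, $0\le H(v)\le5J$ and $\sec^2\theta\le v$. Hence
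$$
\M(\Psi-a+b/v)\ge-\av{\psi(v)}-(c-0.078),
$$
where
$$
\psi(v)=0.0178v+0.07G+0.2G^2-\frac{3v}4+\frac14\Bigl(1-\frac1v\Bigr)^2+0.681\Bigl(1-\frac1v\Bigr)+0.578+\delta .
$$
On $[1,8/5]$ we have $\psi(v)\le0.34-0.2v$, and this majorant is positive. Therefore
$$
2\int_T\psi\le d\sqrt{1.6-d^2}\,\Bigl(0.34-0.2\cdot\frac{1.6+2d^2}3\Bigr)+\frac{d^2(0.34-0.2d^2)}{10\sqrt3}.
$$
The right-hand side decreases for $d^2\ge1.06$, and at $d^2=1.06$ it is below $0.078$. Since $|T|<\pi/6$ and $c>0.078$, the integral in the statement exceeds $-0.039-(c-0.078)\pi/6>-\pi c/6$.
\end{proof}

\section{Proof of Theorem \ref{plane} and Corollary \ref{three}}

\begin{proof}[Proof of Theorem \ref{plane}]
We may assume that $R$ is large and that $\int_{D_R}V\le\pi R^2$. Define $\xi_\lambda$ by \eqref{transplant} on the two right triangles over each regular side of $K_\lambda$, and by \eqref{radial} on the other sectors. These fields are uniformly bounded in $L^\infty$ and $W^{1,2}$, once we check that the pieces of the field $\eta$ in \eqref{eta} fit together continuously.

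On the ray from $\lambda$ to a vertex of $K_\lambda$, both formulas give $\xi=z(\beta(\tau)-G(v)\tau^4)$. On the perpendicular from $\lambda$ to a regular side, formula \eqref{transplant} depends on $d$ but not on $\ell$. On the arcs, $\eta=0$. On a straight side $\eta$ is tangent to the side, and the constructions in the two adjacent cells are mirror images of each other. Thus Lemma \ref{basic} applies.

Let $N_\lambda$ be the number of straight sides of $K_\lambda$. Since $\int_{K_\lambda}1/v=\pi$, Lemmas \ref{triangle} and \ref{rest} give
\begin{equation}\label{cell}
\int_{K_\lambda}\Psi[\xi_\lambda]=a|K_\lambda|-\pi b-\frac{\pi c}6N_\lambda+\epsilon_\lambda,\qquad\epsilon_\lambda\ge0 .
\end{equation}
Moreover, $\epsilon_\lambda=0$ only if $K_\lambda$ is a regular hexagon of area $\pi$ centered at $\lambda$.

Joining the points whose cells share a side gives a simple planar graph with bounded degrees and bounded edge lengths. By Euler's formula, $\sum_{\lambda\in X\cap D_r}(N_\lambda-6)\le C(1+r)$ for all $r$. Since $\chi^2$ is a mixture of indicator functions of such disks,
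$$
\sum_\lambda\chi^2(\lambda)N_\lambda\le6\sum_\lambda\chi^2(\lambda)+O(R).
$$
Testing \eqref{pde} against $\chi^2$ gives $\pi\sum_\lambda\chi^2(\lambda)=\int\chi^2+O(R)$. We insert these relations and \eqref{cell} into \eqref{basicineq}. Since $a-b-c=\delta$, we obtain
\begin{equation}\label{final}
\int\chi^2V\ge\delta\int\chi^2+\sum_\lambda\chi^2(\lambda)\epsilon_\lambda+\Bigl(\frac{27}{20}-a\Bigr)\int_\Omega\chi^2-O(R^{3/2}).
\end{equation}
As $a<27/20$ and $\int\chi^2=\pi R^2-O(R^{3/2})$, inequality \eqref{mainineq} follows.

If $X$ is periodic, take $V=U_X-\min U_X$, whose mean is $-\min U_X$, and let $R\to\infty$. This gives $\min U_X\le-\delta$. In the case of equality, \eqref{final} and periodicity force $\Omega=\emptyset$ and $\epsilon_\lambda=0$ for all $\lambda$. Then every Voronoi cell is a regular hexagon centered at its point, so $X$ is a translate of a hexagonal lattice. The converse was shown before Lemma \ref{hex}.
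\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
By Theorem \ref{plane}, we may assume that two points of $X$ are at distance $2\gamma<3/2$. We can then match at least two thirds of the points, periodically, into disjoint pairs at distance less than $3/2$. Indeed, if the two points are inequivalent modulo the lattice, we take the translates of this pair. Otherwise we pair all points along a shortest lattice vector and double the period.

To each unmatched point we attach the unit disk centered at it. To a pair $\{\pm\gamma\}$ we attach the Neumann oval $\{re^{i\theta}:r^2<2+2\gamma^2\cos2\theta\}$. In both cases, the integral of a harmonic function over the attached domain $O$ is $\pi$ times the sum of its values at the points \cite{Sha}. Hence the equation $\Delta S=2\cdot{\bf1}_O-2\pi\sum\delta_\lambda$, with the sum over these one or two points, has a solution that vanishes outside $O$. The identity $\int S=\frac14\int|z|^2\Delta S$ gives
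$$
\int S=\frac\pi4\ \text{ for a disk},\qquad\int S=\frac\pi2+\frac\pi2(1-\gamma^2)^2\ \text{ for an oval}.
$$

Let $V=U_X-\min U_X$. The periodic function $V-\sum S$ is superharmonic on the union of the domains and non-negative outside it. This union is not the whole plane: the domains have total density one, so a cover would consist of disjoint open sets. The minimum principle gives $V\ge\sum S$. Therefore
$$
-\min U_X\ge\frac14+\frac13\cdot\frac12\Bigl(\frac7{16}\Bigr)^2>0.281>\delta .\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{sphere}}

In parts (i) and (ii) we dilate the sphere so that its area is $\pi N$. The distance $3/\sqrt N$ then becomes $3/2$. In the stereographic coordinate $z$ centered at any point, the metric is $|dz|/(1+|z|^2/N)$.

\begin{proof}[Proof of (i)]
The function
$$
V_N({\bf x}):=\log\max_{\bf y}\prod_i|{\bf y}-{\bf x}_i|-\sum_i\log|{\bf x}-{\bf x}_i|
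$$
is non-negative, has mean $\log W(\omega_N)$, and satisfies \eqref{pde} on the dilated sphere. Suppose that $\log W(\omega_N)\le\delta-2\varepsilon$ along a subsequence. Fix $R$ so large that the error term in \eqref{mainineq} is less than $\varepsilon$.

By Markov's inequality, the mean of $V_N$ over the cap of radius $R$ is at most $\delta-\varepsilon$ for a set of centers whose relative area is bounded below. Only $o(N)$ points violate the separation condition. So we can choose such centers at a distance from all these points that tends to infinity.

In the stereographic coordinates at the chosen centers, the functions $V_N-|z|^2/2$ are superharmonic, locally uniformly bounded below, and bounded in $L^1(D_R)$. Hence a subsequence of $V_N$ converges in $L^1_{\rm loc}(\CC)$. Its limit is a non-negative solution of \eqref{pde} for a separated set, and its mean over $D_R$ is at most $\delta-\varepsilon$. This contradicts \eqref{mainineq}.
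\end{proof}

\begin{proof}[Proof of (ii)]
We glue copies of the planar solution by the standard $\db$-method. A holomorphic section $s$ of $\mathcal O(N)$ is a polynomial $P(z)$ of degree at most $N$, with pointwise norm $|s|=|P|(1+|z|^2/N)^{-N/2}$. If $\omega_N$ is its zero set, then $\log W(\omega_N)$ is the maximum of $\log|s|$ minus its mean. Let $\Phi$ be the multiple of $\sigma_W$ for which $|\Phi|e^{-|z|^2/2}=e^{-V_0}\le1$.

Fix a large $\ell$, put $L=\ell^4$, and let $N$ be large in terms of $\ell$. Consider the Voronoi cells of a maximal $L$-separated subset of the dilated sphere. Each cell is convex, contains a cap of radius $L/2$, and lies in a cap of radius $L$. The total length of the cell boundaries is $O(N/L)$. On each cell, in the coordinate centered at its generator, put
$$
\tilde s:=\min\{1,\dist(\cdot,\text{boundary of the cell})/\ell\}\cdot\Phi .
$$
This defines a Lipschitz section with $|\tilde s|\le1+o(1)$ and $|\db\tilde s|\le C/\ell$.

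In the undilated coordinate, the equation $\db u=\db\tilde s$ is solved by
$$
u(z)=\frac1\pi\int_{\CC}\Bigl(\frac{1+z\bar\zeta}{1+|\zeta|^2}\Bigr)^{N+1}\frac{\db\tilde s(\zeta)}{z-\zeta}\,dA(\zeta).
$$
At angular distance $\vartheta$, the kernel has pointwise norm $\cos^{N+1}(\vartheta/2)/\sin(\vartheta/2)$, whose integral over $S^2$ is $O(N^{-1/2})$. After dilation this gives $|u|\le C/\ell$. So $s:=\tilde s-u$ is holomorphic and $|s|\le1+C/\ell$.

Call a Voronoi hexagon of $X_0$, drawn in the coordinate of a cell, \emph{inner} if it lies in that cell at distance more than $\ell+1$ from the boundary. Near an inner hexagon, $|s-\Phi|\le C/\ell$. By Rouch\'e's theorem, $s$ has exactly one zero in the hexagon, within $O(1/\ell)$ of its center. The mean of $\log|s|$ over the hexagon tends to $-\delta$ as $\ell\to\infty$, uniformly.

The rest of the sphere has area $O(N\ell/L)$. By convexity of the cells, each of its points is within $C\ell$ of a vertex of an inner hexagon, and at such a vertex $|s|\ge1/2$. So the rest can be covered by $O(N/(\ell L))$ caps of radius $C\ell$ centered at such vertices. The function $\log|s|+|z|^2/2$ is subharmonic, so the integral of $\log(2/|s|)\ge0$ over each cap is $O(\ell^4)$. These caps therefore change the mean of $\log|s|$ by $O(\ell^3/L)=O(1/\ell)$.

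All but $O(N\ell/L)$ zeros of $s$ lie in inner hexagons surrounded by inner hexagons. These zeros are farther than $3/2$ from every other zero. Letting $\ell\to\infty$ slowly with $N$, we get an essentially separated sequence with $\limsup\log W(\omega_N)\le\delta$. By (i), the limit exists and equals $\delta$.
\end{proof}

\begin{proof}[Proof of (iii)]
The upper bound follows from (ii). For the lower bound, let $\omega_N$ be any configuration on the unit sphere, and put $\varphi({\bf x}):=\max_i\log|{\bf x}+{\bf x}_i|$. We have $\Delta_{\bf x}\log|{\bf x}-{\bf y}|=2\pi\delta_{\bf y}-\frac12$, so $\Delta\varphi\ge-\frac12$. Hence $\mu:=(1+2\Delta\varphi)\sigma_2$ is a probability measure. Green's formula gives
$$
\int\log|{\bf x}-{\bf x}_i|\,d\mu({\bf x})=\log\frac2{\sqrt e}+\varphi({\bf x}_i)-\int\varphi\,d\sigma_2 .
$$
Here $\varphi({\bf x}_i)=\log2$, and
$$
\log2-\varphi({\bf x})=-\tfrac12\log\bigl(1-\tfrac14\dist({\bf x},\omega_N)^2\bigr)\ge\tfrac18\dist({\bf x},\omega_N)^2 .
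$$
Summing over $i$, we obtain
$$
\log W(\omega_N)\ge\frac N8\int\dist({\bf x},\omega_N)^2\,d\sigma_2({\bf x}).
$$
By Fejes T\'oth's theorem on sums of moments \cite{FT}, the last integral is at least $(10\pi/(9\sqrt3)-o(1))/N$, uniformly in $\omega_N$. Hence $\liminf\log W_N\ge5\pi/(36\sqrt3)$.
\end{proof}

\end{document}
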